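\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\hh}{h_{\mathrm{hom}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\osig}{\overline{\sigma}}

\begin{document}

\title[The homological Orlov conjecture via the Poisson bivector]
{The homological Orlov conjecture for hyper-K\"ahler varieties via the Poisson bivector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that derived equivalent hyper-K\"ahler varieties have
isomorphic homological motives as algebra objects. This theorem is due to
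Maulik--Shen--Yin for $K3^{[n]}$-type and to Abuaf in general. Our proof follows
one operator, contraction with the Poisson bivector, through the Fourier--Mukai
transform. Besides the derived invariance of the Hochschild module structure, it
needs only the Hodge index theorem, the Lefschetz $(1,1)$-theorem, and linear algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

All varieties are complex, nonsingular, and projective. Cycles and motives have
coefficients in $\BQ$.

\subsection{The homological Orlov conjecture}

Orlov \cite{Orlov} conjectured that the derived category $D^b(X)$ determines the
motive of $X$. For hyper-K\"ahler varieties, Fu--Vial \cite{FV} conjectured that it
also determines the cup-product on the motive. The purpose of this paper is to give
a short proof of their conjecture modulo homological equivalence.

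\begin{thm}[\cite{MSY,Abuaf}]\label{main}
If $X,X'$ are hyper-K\"ahler varieties with $D^b(X)\simeq D^b(X')$, then their
homological motives are isomorphic as algebra objects,
\[
(\hh(X),\cup)\simeq(\hh(X'),\cup).
\]
\end{thm}

The two varieties have the same dimension $2n$. Concretely, the theorem asks for a
ring isomorphism $H^*(X,\BQ)\simeq H^*(X',\BQ)$ which, together with its inverse, is
induced by an algebraic cycle of pure codimension $2n$.

The case of $K3$ surfaces is treated in \cite{Huy,FV}, even for Chow motives. In
higher dimension, Taelman \cite{Taelman} proved that the Looijenga--Lunts--Verbitsky
(LLV) algebra and the rational Hodge structures are derived invariants.
Maulik--Shen--Yin \cite[Theorem 0.4]{MSY} proved Theorem \ref{main} for
$K3^{[n]}$-type. They use Taelman's results, Markman's hyperholomorphic bundles and
convolution product, the Lefschetz standard conjecture, the global Torelli theorem,
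and the birational invariance of the motive. Abuaf \cite{Abuaf} then proved it for a
class of varieties containing all holomorphic symplectic ones. He combines the derived
invariance of the LLV algebra with a positivity theorem for Hochschild operators,
which he derives from the Hodge--Riemann relations on $X$ and $X\times X$.

Our proof keeps the form of Abuaf's correspondence but needs none of the tools just
listed. Its only non-classical input is Theorem \ref{HH}, which holds for all
varieties and underlies both earlier proofs. Section \ref{relations} says which ideas
are borrowed.

\subsection{Complements for $K3^{[n]}$-type}

We also recover the other theorems of \cite{MSY}. Here no derived equivalence is
given, and we rely on results of Markman to supply the algebraic cycles. For a $K3$
surface $S$ and a primitive Mukai vector $v$, let $M_{S,v}$ be the moduli space of
sheaves which are stable for a $v$-generic polarization.

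\begin{thm}[\cite{MSY}]\label{isometric}
The conclusion of Theorem \ref{main} holds for varieties $X,X'$ of $K3^{[n]}$-type
such that $H^2(X,\BQ)$ and $H^2(X',\BQ)$ are Hodge isometric. In particular, it holds
for $M_{S,v}$ and $M_{S,v'}$ whenever $v^2=v'^2\geq 0$.
\end{thm}

\begin{thm}[\cite{MSY}]\label{chow}
Let $(S,H)$ be a polarized $K3$ surface of genus $g$ with $\mathrm{Pic}(S)=\BZ H$, and
let $v,v'$ be primitive with $v^2=v'^2=2n-2\geq0$. The $2n$-th Franchetta property in
genus $g$ implies that the Chow motives of $M_{S,v}$ and $M_{S,v'}$ are isomorphic. The
$3n$-th implies that they are isomorphic as algebra objects.
\end{thm}

The Franchetta properties are recalled in Section \ref{franchetta}. For
$K3^{[n]}$-type, the isomorphisms in all three theorems can be chosen to preserve the
class of a point, as in \cite{MSY}; see Remark \ref{point} and Section
\ref{franchetta}.

\subsection{Idea of the proof}

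Let $\Lambda$ be contraction with the Poisson bivector of $X$. It is a nilpotent
operator on $H^*(X,\BC)=\bigoplus H^{p,q}$ whose weight filtration is the filtration
by $p$. A cohomological Fourier--Mukai transform $F$ always preserves $p-q$. If it also
conjugates $\Lambda$ to a multiple of $\Lambda'$, then it is triangular with respect to
the degree, and its diagonal part is an isomorphism of motives.

In general $F\Lambda F^{-1}$ has three components, in
\[
H^0(X',\wedge^2T_{X'}),\qquad H^1(X',T_{X'}),\qquad H^2(X',\mathcal O_{X'}).
\]
A twist by a line bundle on $X$ makes the first nonzero. A twist by a $(1,1)$-class on
$X'$ then removes the second. The third now vanishes because $\Lambda^{n+1}=0$. Finally,
triangularity forces the $(1,1)$-class to be rational.

Sections \ref{sec1} and \ref{sec2} contain the whole proof of Theorem \ref{main}. The
complements are proven in Section \ref{sec3}.

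\section{Fourier--Mukai transforms and contractions}\label{sec1}

\subsection{Contractions}

We write $m_x$ for the cup-product with $x$, and $e^\lambda$ for the cup-product with
$\exp(\lambda)$. A class in $H^q(X,\wedge^pT_X)$ acts on $H^*(X,\BC)$ as an operator of
Hodge bidegree $(-p,q)$. On Dolbeault forms, $d\bar z_J\otimes v_1\wedge\dots\wedge v_p$
acts as $d\bar z_J\wedge\iota_{v_1}\cdots\iota_{v_p}$. We call sums of such operators
\emph{contractions}. Every bihomogeneous component of a contraction is a contraction.
Since $\iota_v$ is an odd derivation, $H^1(X,T_X)$ acts by derivations of the
cup-product.

We say that a linear isomorphism $F:H^*(X,\BC)\to H^*(X',\BC)$ is \emph{admissible} if it
preserves the grading by $p-q$ and conjugates the contractions of $X$ onto those of
$X'$. Compositions of admissible isomorphisms are admissible.

A derived equivalence $\Phi$ with kernel $\mathcal P$ induces an isomorphism $\Phi^H$ of
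rational cohomology through the algebraic class
$\ch(\mathcal P)\sqrt{\td_{X\times X'}}$. Its inverse is $(\Phi^{-1})^H$.

\begin{thm}[{\cite[Theorem 1.4]{CRV}, \cite[Theorem 1.2]{MS}}]\label{HH}
For any equivalence $\Phi:D^b(X)\to D^b(X')$, the isomorphism $\Phi^H$ is admissible.
\end{thm}

This is the derived invariance of Hochschild homology as a module over Hochschild
cohomology, read through the Todd-corrected Hochschild--Kostant--Rosenberg
isomorphisms; see \cite[Section 2.2]{Taelman}.

The operator $e^\lambda$ is also admissible, for any complex class
$\lambda\in H^{1,1}(X)$. Indeed, the anticommutator of $\iota_v$ with the wedge product
by a $(1,0)$-form $\eta$ is the function $\eta(v)$. So $\ad(m_\lambda)$ preserves the
space of contractions, and hence so does conjugation by $e^\lambda$.

\subsection{The symplectic form}

Now let $X$ be hyper-K\"ahler of dimension $2n$, with symplectic form $\sigma$. Let
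$\Lambda$ be contraction with the inverse bivector. With the appropriate sign, a
pointwise computation gives
\begin{equation}\label{sl2}
[m_\sigma,\Lambda]=p-n\quad\text{on }\Omega_X^p\text{, and hence on }H^{p,q}(X).
\end{equation}
Thus $m_\sigma$ and $\Lambda$ generate an action of $\mathfrak{sl}_2$. In particular
$\Lambda(\sigma)=n$, the class $\Lambda^n(\sigma^n)$ is a nonzero constant, and
$\Lambda^{n+1}=0$.

Set $E=m_{\osig}$. The contractions which lower $p-q$ by $2$ form the space
\begin{equation}\label{three}
\BC\Lambda\oplus H^1(X,T_X)\oplus\BC E,
\end{equation}
whose summands have bidegrees $(-2,0)$, $(-1,1)$, $(0,2)$. An admissible isomorphism
conjugates this space onto the corresponding one for $X'$.

\begin{lem}\label{local}
The following hold.
\begin{enumerate}
\item[(a)] The map $\lambda\mapsto K_\lambda:=[\Lambda,m_\lambda]$ is an isomorphism
$H^{1,1}(X)\to H^1(X,T_X)$, with inverse $K\mapsto-K(\sigma)$.
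\item[(b)] The map $\ad(m_\sigma)^p$ sends the contractions of bidegree $(-p,q)$ onto the
operators $m_x$ with $x\in H^{p,q}(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $K\mapsto K(\sigma)$ is bijective since $\sigma$ identifies $T_X$ with
$\Omega^1_X$. By \eqref{sl2},
\[
K_\lambda(\sigma)=\Lambda(\sigma\lambda)-\lambda\Lambda(\sigma)
=(n-1)\lambda-n\lambda=-\lambda,
\]
which proves (a). For (b), the operator $[m_\sigma,\iota_v]=-m_{\iota_v\sigma}$ on forms
commutes with $m_\sigma$. The Leibniz rule therefore gives
\[
\ad(m_\sigma)^p(\iota_{v_1}\cdots\iota_{v_p})
=(-1)^pp!\,m_{\iota_{v_1}\sigma\wedge\dots\wedge\iota_{v_p}\sigma}.
\]
Up to a nonzero scalar this is the isomorphism $\wedge^pT_X\simeq\Omega^p_X$ defined by
$\sigma$, and we take $H^q$.
\end{proof}

The next lemma is the only positivity we need.

\begin{lem}\label{index}
Let $L$ be an ample class on $X$.
\begin{enumerate}
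\item[(a)] If $K\in H^1(X,T_X)$ satisfies $K(L)=0$ and commutes with the complex
conjugate operator $\overline K$, then $K=0$.
\item[(b)] We have $\Lambda(L^2)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K\in H^1(X,T_X)$ satisfy $K(L)=0$, and put $\kappa=K(\sigma)$. For
$\mu\in H^{1,1}(X)$, the class $\sigma\mu L^{2n-2}$ has type $(2n+1,2n-1)$ and so
vanishes. Applying the derivation $K$, we get
\begin{equation}\label{leibniz}
\kappa\,\mu\,L^{2n-2}=-\sigma\,K(\mu)\,L^{2n-2}.
\end{equation}
The choice $\mu=L$ shows that $\kappa$ is primitive. As $K_L(\sigma)=-L$ is not
primitive, we must have $\Lambda(L^2)=K_L(L)\neq0$. This is (b).

In (a) we have $K(\overline\kappa)=K\overline K(\osig)=\overline KK(\osig)=0$. So
\eqref{leibniz} gives $\kappa\overline\kappa L^{2n-2}=0$. The Hodge index theorem yields
$\kappa=0$, and then $K=0$ by Lemma \ref{local}(a).
\end{proof}

\subsection{Relations to other work}\label{relations}

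\begin{enumerate}
\item[(a)] The closest work is Abuaf's \cite{Abuaf}, whose theorem is more general than
Theorem \ref{main}. From it we take the plan of twisting the transform on both sides
until it is triangular and keeping the diagonal part. The use of the commutation of
$m_\sigma$ and $m_{\osig}$ to obtain a nonvanishing, and the deduction of
multiplicativity from Lemma \ref{local}(b), are also his. The simplification lies in
Proposition \ref{normal}, where we normalize the image of the operator $\Lambda$ instead
of the image of the class $1$. Lemma \ref{index} then takes the place of the positivity
theorem on $X\times X$, and the relation $\Lambda^{n+1}=0$ takes the place of the LLV
algebra and its derived invariance.
\item[(b)] Extracting an isomorphism of motives from a triangular Fourier--Mukai
correspondence goes back to Orlov \cite{Orlov}. The comparison of contractions with
cup-products through $\sigma$ appears in \cite{VerMirror,HNW,FV,Taelman}. Lemma \ref{LLV}
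below is a refinement of Taelman's argument for \cite[Theorem A]{Taelman}.
\item[(c)] In Section \ref{franchetta} we apply Markman's monodromy operator to a
non-integral isometry. This idea is due to Frei \cite{Frei}.
\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{sec2}

Let $X,X'$ be hyper-K\"ahler varieties of dimension $2n$; primes denote objects on $X'$.
We call a map on cohomology \emph{algebraic} if it is induced by an algebraic cycle,
possibly of mixed codimension. By Theorem \ref{HH}, it suffices to prove the following.

\begin{thm}\label{criterion}
Let $F:H^*(X,\BQ)\to H^*(X',\BQ)$ be an admissible isomorphism such that $F$ and $F^{-1}$
are algebraic. Then $(\hh(X),\cup)\simeq(\hh(X'),\cup)$.
\end{thm}

We fix such an $F$ and an ample class $L$ on $X$.

\subsection{Matching the Poisson bivectors}

\begin{prop}\label{normal}
There exist $t\in\BZ$ and $b\in H^{1,1}(X')$ such that the admissible isomorphism
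$G=e^b\circ F\circ e^{tL}$ satisfies $G\Lambda G^{-1}=c\Lambda'$ with $c\in\BC^*$.
\end{prop}

\begin{proof}
We first choose $t$. Put $F_t=F\circ e^{tL}$ and $D_t=F_t^{-1}E'F_t$. The operator $D_t$
lies in \eqref{three}; let $y(t)$ be its coefficient of $E$. Then $D_t$ acts as $y(t)E$ on
$\bigoplus_qH^{0,q}(X)$. Write $D_0=x\Lambda+K+y(0)E$. The degree $2$ part of the identity
$e^{tL}D_t(1)=D_0(\exp(tL))$ reads
\[
y(t)\,\osig=y(0)\,\osig+tK(L)+\tfrac12t^2x\,\Lambda(L^2).
\]
Suppose that this polynomial in $t$ is zero. By Lemma \ref{index}(b), we then have
$D_0=K$ and $K(L)=0$. As $F$ is real, $\overline{D_0}=F^{-1}m_{\sigma'}F$ commutes with
$D_0$. Lemma \ref{index}(a) gives $D_0=0$, which is absurd. So we may fix $t\in\BZ$ with
$y(t)\neq0$.

Next we write
\[
N:=F_t\Lambda F_t^{-1}=c\Lambda'+K'+zE',\qquad K'\in H^1(X',T_{X'}).
\]
We have
\[
(E')^nN(F_t\sigma)=F_tD_t^n\Lambda(\sigma)=n\,y(t)^nF_t(\osig^{\,n})\neq0.
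\]
On the other hand $(E')^nK'=(E')^{n+1}=0$, since both operators raise $q$ by more than
$2n$. Hence $c\neq0$.

By Lemma \ref{local}(a), there is $b\in H^{1,1}(X')$ with $cK_b=K'$. The middle component
of $e^bNe^{-b}$ is $K'+c[m_b,\Lambda']=0$. Therefore
\[
G\Lambda G^{-1}=e^bNe^{-b}=c\Lambda'+z'E'
\]
for some $z'\in\BC$. The $(n+1)$-th power of this operator vanishes because
$\Lambda^{n+1}=0$. Since $\Lambda'$ and $E'$ commute, the component of bidegree $(-2n,2)$
of that power is $(n+1)c^nz'E'(\Lambda')^n$. Evaluating it on $(\sigma')^n$ gives $z'=0$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}\label{diagonal}

Let $G$ be given by Proposition \ref{normal}, and let $U$ be its degree-preserving
component. We show that a rational multiple of $U$ is the desired isomorphism.

\smallskip\noindent\emph{Step 1: $U$ is invertible.}
By \eqref{sl2} and the representation theory of $\mathfrak{sl}_2$, the filtration by $p$
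is the weight filtration of $\Lambda$:
\[
\bigoplus_{p\leq n+k}\ \bigoplus_q H^{p,q}(X)
=\sum_{j\geq\max(0,-k)}\ker\Lambda^{k+j+1}\cap\operatorname{im}\Lambda^j.
\]
So $G$ and $G^{-1}$ respect this filtration. They also preserve $p-q$. Hence
\begin{equation}\label{triangular}
\text{all components of $G$ and $G^{-1}$ have bidegree $(-k,-k)$ with $k\geq0$.}
\end{equation}
It follows that $U$ has bidegree $(0,0)$, and that the degree-preserving component of
$G^{-1}$ is inverse to $U$.

\smallskip\noindent\emph{Step 2: $U$ and $U^{-1}$ are algebraic.}
By \eqref{triangular}, $G(1)=U(1)$ is a constant $\rho\neq0$. In other words,
\[
F(\exp(tL))=\rho\exp(-b).
\]
The left-hand side is a rational class, so $\rho$ and $b$ are rational. By the Lefschetz
$(1,1)$-theorem $b$ is a divisor class, and thus $G$ and $G^{-1}$ are algebraic. A cycle of
codimension $2n+k$ shifts the cohomological degree by $2k$. Therefore $U$ and $U^{-1}$ are
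induced by the codimension $2n$ parts of the cycles inducing $G$ and $G^{-1}$.

\smallskip\noindent\emph{Step 3: $f=\rho^{-1}U$ is a ring isomorphism.}
Let $\iota$ be a contraction of bidegree $(-p,q)$. By \eqref{triangular}, $U\iota U^{-1}$
is the component of bidegree $(-p,q)$ of the contraction $G\iota G^{-1}$, so it is itself a
contraction. In particular $UEU^{-1}\in\BC E'$. As $U$ is real, complex conjugation gives
$Um_\sigma U^{-1}\in\BC m_{\sigma'}$.

Lemma \ref{local}(b), applied on both $X$ and $X'$, now shows that for every
$x\in H^{p,q}(X)$ there is a class $x'$ with $Um_x=m_{x'}U$. Evaluating at $1$ gives
$x'=f(x)$. Evaluating at any class $y$ then gives
\[
f(x\cup y)=f(x)\cup f(y).
\]
This completes the proof of Theorem \ref{criterion}, and of Theorem \ref{main}. \qed

\section{Proofs of Theorems \ref{isometric} and \ref{chow}}\label{sec3}

\subsection{Hodge isometries}

We deduce Theorem \ref{isometric} from Theorem \ref{criterion}. The cycles come from the
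following result, which is also the geometric input of \cite{MSY}.

\begin{thm}[{Markman \cite[Theorem 1.4]{Markman}}]\label{markman}
Let $X,X'$ be varieties of $K3^{[n]}$-type with a Hodge isometry
$H^2(X,\BQ)\simeq H^2(X',\BQ)$. There is an isomorphism $F:H^*(X,\BQ)\to H^*(X',\BQ)$, with
$F$ and $F^{-1}$ algebraic, which is a composition of maps of three kinds between
cohomology rings of compact hyper-K\"ahler manifolds: parallel transports, operators
$e^\lambda$ with $\lambda$ a rational class of degree $2$, and transforms $\Phi^H$ of
derived equivalences between projective ones.
\end{thm}

The individual factors need not respect Hodge structures, so we need a topological
description of admissibility. For this we do use the LLV algebra
$\mathfrak g(X)\subset\mathrm{End}\,H^*(X,\BC)$. It is generated by the Lefschetz
$\mathfrak{sl}_2$-triples of classes in $H^2(X,\BC)$, with grading operator $h=\deg-2n$. It
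is semisimple, and the centralizer of $h$ in it is spanned by $h$ and by derivations of the
cup-product \cite{LL,Ver}. It contains $\Lambda$; see \cite[Section 2.4]{Taelman}.

Let $\Gamma(X)$ be the connected algebraic subgroup of $\mathrm{GL}(H^*(X,\BC))$ with Lie
algebra $\mathfrak g(X)\oplus\BC\,\mathrm{id}$. We say that an isomorphism
$H^*(X,\BC)\to H^*(X',\BC)$ is \emph{of LLV type} if it equals $\gamma\circ r$ with
$\gamma\in\Gamma(X')$ and $r$ an isomorphism of graded $\BC$-algebras. Any such $r$
conjugates $\Gamma(X)$ to $\Gamma(X')$, so these maps are closed under composition.

\begin{lem}\label{LLV}
Let $X,X'$ be hyper-K\"ahler varieties of dimension $2n$. An isomorphism
$F:H^*(X,\BC)\to H^*(X',\BC)$ preserving $p-q$ is admissible if and only if it is of LLV
type.
\end{lem}

\begin{proof}
The Weyl element $w=\exp(m_\sigma)\exp(-\Lambda)\exp(m_\sigma)\in\Gamma(X)$ maps $H^{p,q}$ to
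$H^{2n-p,q}$. Hence $R=w'Fw^{-1}$ preserves the degree, and $R$ is of LLV type if and only
if $F$ is. On forms, $\iota_v$ is a lowest weight vector of weight $-1$ for the adjoint
action of \eqref{sl2}, so $w\iota_vw^{-1}=[m_\sigma,\iota_v]=-m_{\iota_v\sigma}$. Thus $w$
conjugates the contractions onto the cup-product operators. It follows that $F$ is
admissible if and only if $R$ conjugates cup-product operators onto cup-product operators.
By evaluation at $1$, this means that $R$ is a multiple of a graded algebra isomorphism.

Such an $R$ is of LLV type. Conversely, if $R=\gamma\circ r$, then $\gamma$ centralizes the
torus $\{s^h\}_{s\in\BC^*}$. The centralizer of a torus in a connected algebraic group is
connected \cite[Section 22.3]{Hum}. Here its Lie algebra is spanned by the identity and by
derivations, since $h+2n$ is a derivation. So $\gamma$ is a multiple of an algebra
automorphism.
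\end{proof}

\begin{proof}[Proof of Theorem \ref{isometric}]
Each factor of the map $F$ in Theorem \ref{markman} is of LLV type. For the first two kinds
this holds by definition, and for the third by Theorem \ref{HH} and Lemma \ref{LLV}. So $F$
is of LLV type. Being algebraic, it preserves $p-q$. It is therefore admissible, and Theorem
\ref{criterion} applies.

For the moduli spaces, Witt's theorem provides an isometry $\tau$ of the rational Mukai
lattice of $S$ with $\tau(v)=v'$ which is the identity on the transcendental part. By
\cite{Mukai,Yoshioka}, $H^2(M_{S,v},\BQ)$ is Hodge isometric to $v^\perp$ if $v^2>0$, and to
$v^\perp/\BQ v$ if $v^2=0$. So $\tau$ induces the required Hodge isometry.
\end{proof}

\begin{rmk}\label{point}
For $K3^{[n]}$-type, the isomorphism $f$ of Section \ref{diagonal} can be rescaled to
preserve the point class. By the Fujiki relation, $f$ multiplies the
Beauville--Bogomolov--Fujiki form by some $\mu\in\BQ^*$, and
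$f[\mathrm{pt}]=\mu^n[\mathrm{pt}]$. We claim that $\mu=s^2$ with $s\in\BQ^*$. For $n\geq2$,
the two forms are isometric of odd rank $23$, and the claim follows by comparing
discriminants. For $n=1$, the map $G$ preserves the Mukai pairing, so
$U[\mathrm{pt}]=\rho^{-1}[\mathrm{pt}]$ and $\mu=\rho^{-2}$. We now multiply $f$ by $s^{-k}$ on
$H^{2k}$. This keeps $f$ and $f^{-1}$ algebraic, because the K\"unneth projectors are
algebraic for $K3^{[n]}$-type \cite{CM}.
\end{rmk}

\subsection{Franchetta properties}\label{franchetta}

Consider a product of copies of $S$, or of moduli spaces of sheaves on $S$. A cycle on it is
\emph{generically defined} if it extends to the corresponding family over a Zariski open
neighborhood of $(S,H)$ in the moduli stack of genus $g$ $K3$ surfaces. The \emph{$k$-th
Franchetta property} in genus $g$ says that generically defined cycles on $S^k$ inject into
cohomology, for all $S$ of genus $g$. By \cite[Theorem 4.1]{FLV}, it implies the same
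injectivity on any product of moduli spaces $M_{S,v_i}$ of total dimension at most $2k$.

\begin{proof}[Proof of Theorem \ref{chow}]
Write $M=M_{S,v}$ and $M'=M_{S,v'}$. It suffices to find a generically defined cycle
$Z\in\mathrm{CH}^{2n}(M\times M')$ which induces a ring isomorphism preserving the point
class. Indeed, with $\delta$ the small diagonal, the relations
\[
{}^tZ\circ Z=\Delta_M,\qquad Z\circ{}^tZ=\Delta_{M'},\qquad
Z\circ\delta_M=\delta_{M'}\circ(Z\times Z)
\]
then hold in cohomology. They involve generically defined cycles on products of dimensions
$4n$, $4n$, and $6n$, so they lift to Chow groups under the stated hypotheses.

The isometry $\tau$ above is generically defined, since $\tau-\mathrm{id}$ is a combination of
exterior products of $1,H,H^2$. Let $\CF$ be the twisted universal sheaf on $M\times S$. For
$k\gg0$, the pushforward of $\CF(kH)$ to $M$ is a twisted vector bundle $W$, say of rank $d$.
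The Chern character
\[
\ch(\CF):=\ch(\CF\otimes W^\vee)\cdot\ch\big((W^\vee)^{\otimes d}\otimes\det W\big)^{-1/d}
\]
is generically defined, as $\CF$ and $W$ exist in families.

Assume that $n\geq2$. Let $\theta$ be the codimension $1$ part of
$\pi_{M*}(\ch(\CF)\sqrt{\td_S}\,v^\vee)$, where $\vee$ changes the sign in odd codimension. Put
$u_v=\exp(\theta/v^2)\ch(\CF)\sqrt{\td_S}$, and define $u_{v'}$ likewise. With $\pi_{ij}$ the
projections from $M\times S\times M'$, we set
\[
Z=c_{2n}\Big(-\pi_{13*}\big(\pi_{12}^*((1\otimes\tau)u_v)^\vee\cdot\pi_{23}^*u_{v'}\big)\Big).
\]
Here $c_{2n}$ is the polynomial expressing the Chern class in terms of the Chern character, so
$Z$ is generically defined. It induces a graded ring isomorphism which preserves the Poincar\'e
pairing. This is a theorem of Markman \cite{Mon} for integral isometries, and it extends to all
isometries by Zariski density \cite{Frei}; the form used here is
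\cite[Theorem 2.4 and Remark 2.1]{Ob}.

For $n=1$, it is enough to compare $S$ with $M$. By \cite{Mukai}, $\ch_2(\CF)$ induces an
isometry of the rational transcendental lattices. By Witt's theorem, $\mathrm{NS}(M)_\BQ$ is
spanned by a class $\ell$ of square $2g-2$. It is generically defined, being the image of an
algebraic vector in $v^\perp$ under Mukai's correspondence. We take
\[
Z=\ch_2(\CF)\circ\Big(\Delta_S-\frac{H^2\times1+H\times H+1\times H^2}{2g-2}\Big)
+\frac{H^2\times1+H\times\ell+1\times\ell^2}{2g-2}.
\]
This cycle preserves the unit and the point class, and it is an isometry on $H^2$.
\end{proof}

\end{document}
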